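\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathbb S}
\newcommand{\nA}{\nabla_{\!\mathbf A}}
\newcommand{\Hp}{\mathsf H_p}
\newcommand{\Hs}{\mathsf H_p^\star}
\newcommand{\iS}[1]{\int_{\S^1}{#1}\,d\sigma}
\newcommand{\iC}[1]{\iint_{\R\times\S^1}{#1}\,ds\,d\sigma}

\title{SHARP $\mathrm L^p$ HARDY INEQUALITIES INVOLVING\\ AHARONOV-BOHM MAGNETIC POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laptev and Weidl found the optimal constant in the $\mathrm L^2$ Hardy inequality with an Aharonov-Bohm potential of flux $a\in[0,1/2]$. We obtain optimal constants in $\mathrm L^p$ for $p\neq2$. On the circle we solve the problem for all exponents and all fluxes. In dimensions $2$ and $3$, the optimal constant is $\sqrt{(1-2/p)^2+a^2}$ for every flux if $8/7\le p\le8/5$. This formula fails near $a=1/2$ as soon as $p>4/\sqrt5$ and $p\neq2$, because of symmetry breaking. We find the exact flux at which it starts to fail for all $p\ge(9+\sqrt{17})/4$, and the optimal constant at $a=1/2$ for all $p>2$. For the other exponents we prove the formula in an explicit range of fluxes.
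\end{abstract}

\noindent{\small Mathematics Subject Classification 2020: 26D10, 35A23, 35J92, 35B06, 81Q10.}

\section{Introduction}

Few inequalities with a magnetic field are known with their optimal constant. The model case is the Hardy inequality of Laptev and Weidl~\cite{LW}. It is quadratic, so a Fourier expansion in the angle shows that radial functions give the best constant. This argument is lost in a nonlinear inequality. The phase and the modulus then interact, and radial functions may cease to be optimal. Bonheure, Dolbeault, Esteban, Laptev and Loss studied this question in~\cite{BDELL1,BDELL2} for interpolation inequalities with a quadratic kinetic energy. Here we study it for the Hardy inequality itself, with a kinetic energy measured in $\mathrm L^p$.

\medskip In polar coordinates $(r,\theta)$ on $\R^2$, the \emph{Aharonov-Bohm potential} $\mathbf A=a\,r^{-2}\,(x_2,-x_1)$ gives rise to the magnetic gradient
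\[
\nA=\nabla+i\,\mathbf A=\Big(\partial_r,\,\frac1r\,(\partial_\theta-i\,a)\Big)\,.
\]
A change of gauge and a complex conjugation replace $a$ by its distance to $\mathbb Z$, so we always take $a\in[0,1/2]$. For $1<p<\infty$, let $\Hp(a)$ be the largest constant such that
\begin{equation}\label{Hardy}
\int_{\R^2}|\nA\psi|^p\,dx\ge\Hp(a)^p\int_{\R^2}\frac{|\psi|^p}{|x|^p}\,dx\quad\forall\,\psi\in C_c^\infty(\R^2\setminus\{0\};\C)\,.
\end{equation}
Radial test functions give
\[
\Hp(a)\le\Hs(a):=\sqrt{\big(1-\tfrac2p\big)^2+a^2}\,.
\]
We speak of \emph{symmetry} if $\Hp(a)=\Hs(a)$, and of \emph{symmetry breaking} otherwise. The theorem of~\cite{LW} says that symmetry always holds when $p=2$. We also consider the angular problem, or \emph{magnetic ring}, that is, the largest constant in
\begin{equation}\label{Ring}
\|\varphi'-i\,a\,\varphi\|_{\mathrm L^p(\S^1)}\ge\Lambda_p(a)\,\|\varphi\|_{\mathrm L^p(\S^1)}\quad\forall\,\varphi\in\mathrm W^{1,p}(\S^1;\C)\,.
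\end{equation}

\medskip To describe the results, let $D_p$ be the positive root of
\begin{equation}\label{Dp}
D^2+(p^2-5\,p+5)\,D-(p-2)^2=0\,,
\end{equation}
and set
\[
a_\bullet(p):=\frac{\sqrt{D_p}}p\,,\qquad p_\star:=\frac{9+\sqrt{17}}4\approx3.28\,.
\]
\begin{itemize}
\item Theorem~\ref{Thm:Ring} gives $\Lambda_p(a)$ for all $p$ and $a$. Constant functions are optimal in~\eqref{Ring} if and only if $a\le\sqrt{p-1}/p$.
\item Theorem~\ref{Thm:Sub} states that $\Hp(a)=\Hs(a)$ \emph{for every flux} if $8/7\le p\le8/5$.
\item Proposition~\ref{Prop:SB} shows that symmetry is broken if $a>a_\bullet(p)$. This range is not empty when $p>4/\sqrt5$ and $p\neq2$. Hence $p=2$ is isolated among the exponents for which symmetry holds for all fluxes.
\item Theorem~\ref{Thm:Super} identifies the transition when $p\ge p_\star$: we have $\Hp(a)=\Hs(a)$ \emph{if and only if} $a\le a_\bullet(p)$.
\item Theorem~\ref{Thm:Half} gives $\Hp(1/2)$ for all $p>2$. For instance, $\mathsf H_4(1/2)^4=(15+\sqrt{33})/128$.
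\item Corollary~\ref{Cor:3D} carries these results over to a straight solenoid in $\R^3$.
\end{itemize}
The picture in the plane is not complete, and the following table shows what is proved.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
exponent&symmetry&symmetry breaking\\\hline
$1<p<8/7$&$a\le\sqrt{p-1}/p$&no case known\\
$8/7\le p\le8/5$&all $a$&never\\
$8/5<p<2$&$a\le\sqrt{p-1}/p$&$a>a_\bullet(p)$\\
$2<p<p_\star$&$(p+2)\,a^2\le1-(p-2)^3/p^2$&$a>a_\bullet(p)$\\
$p\ge p_\star$&$a\le a_\bullet(p)$&$a>a_\bullet(p)$
\end{tabular}
\end{center}
Some fluxes remain undecided in the first, third and fourth lines. In the third line they lie in $(0.484,1/2]$. In the fourth one, the two thresholds differ numerically by less than $3\%$. We do not compute $\Hp(a)$ for $a_\bullet(p)<a<1/2$.

\medskip We now turn to earlier work. Cazacu, Krej\v ci\v r\'ik, Lam and Laptev~\cite{CKLL} proved that $\Hp(a)>\Hp(0)$ for $p<2$ and $a\neq0$, and left the value of the constant open. The number $\Hs(a)$ already occurs in~\cite{Aermark,CKLL}, in a weaker inequality involving both $\nA\psi$ and $\nA\overline\psi$. Suragan~\cite{Suragan} recently made the improvement explicit, using the estimate $\sin(\pi a)/\pi\le\Lambda_p(a)\le a$. To our knowledge, the optimal constant in~\eqref{Hardy} was not known for any $p\neq2$ and $a\neq0$. For a quadratic kinetic energy, the symmetry range of the interpolation inequalities on rings was found in~\cite{DELL,BDELL2}, and~\cite{BDELL1} gives ranges of symmetry and of symmetry breaking in the plane. Without a magnetic field, linear stability characterizes symmetry in the Caffarelli-Kohn-Nirenberg inequalities: see~\cite{DEL} for $p=2$ and~\cite{FLZ} for general~$p$. Theorem~\ref{Thm:Super}~(i) is a statement of this kind for~\eqref{Hardy}.

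\medskip Section~\ref{Sec:Prelim} fixes the notation and deals with symmetry breaking. Rings are treated in Section~\ref{Sec:Rings}, by a method which is applied to the plane for $p<2$ in Section~\ref{Sec:Sub}. The case $p>2$ requires another argument, given in Section~\ref{Sec:Super}. Section~\ref{Sec:3D} concerns dimension three.

\section{Set-up and preliminary results}\label{Sec:Prelim}

We first rewrite~\eqref{Hardy} on a cylinder. We then recall two known inequalities and compute the threshold of linear instability.

\subsection{Modulus and phase}

Let $d\sigma=d\theta/(2\pi)$, and
\[
q=\frac p{p-1}\,,\qquad g=p-2\,,\qquad\alpha=p\,a\,,\qquad M=\sqrt{g^2+\alpha^2}=p\,\Hs(a)\,.
\]
With a Lipschitz function $\varphi:\S^1\to\C$ we associate $\rho=|\varphi|^p$ and, on the set $\{\rho>0\}$,
\[
\nu=p\,\mathrm{Im}\,\frac{\varphi'}\varphi-\alpha\,,\qquad B=p\,\frac{|\varphi'-i\,a\,\varphi|}{|\varphi|}=\sqrt{(\rho'/\rho)^2+\nu^2}\,.
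\]
Integrands which are defined only on $\{\rho>0\}$ are extended by zero. If $\varphi$ has no zero, its winding number is an integer. Since $a\le1/2$, this gives
\begin{equation}\label{winding}
\iS{|\nu|}\ge\alpha\quad\mbox{if}\quad\min\rho>0\,.
\end{equation}

Given $\psi\in C_c^\infty(\R^2\setminus\{0\})$, we use this notation for $\varphi=r^{2/p-1}\,\psi(r,\cdot)$, with $s=\log r$ as a parameter. Then $\rho$ is a compactly supported $C^1$ function on $\R\times\S^1$. Let $X=g+\partial_s\rho/\rho$. From $|\partial_r\psi|\ge\big|\partial_r|\psi|\big|$ we get
\begin{equation}\label{cylinder}
p^p\,\frac{\int_{\R^2}|\nA\psi|^p\,dx}{\int_{\R^2}|x|^{-p}\,|\psi|^p\,dx}\ge\frac{\iC{\rho\,(X^2+B^2)^{p/2}}}{\iC\rho}\,.
\end{equation}
In the other direction, we can test~\eqref{Hardy} with $r^{1-2/p}\,\chi(\varepsilon\log r)\,\varphi(\theta)$, where $\chi\in C_c^\infty(\R)$, and let $\varepsilon\to0$. For every Lipschitz function $\varphi$, this yields
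\begin{equation}\label{separated}
\big(p\,\Hp(a)\big)^p\iS\rho\le\iS{\rho\,(g^2+B^2)^{p/2}}\,.
\end{equation}
The choice $\varphi=1$ shows that $\Hp(a)\le\Hs(a)$.

\subsection{Two non-magnetic inequalities on \texorpdfstring{$\S^1$}{S1}}

Let $\tau\ge0$ satisfy $\sqrt\tau\in\mathrm H^1(\S^1)$ and $\iS\tau=1$, and set $\mathcal F[\tau]=4\iS{|(\sqrt\tau)'|^2}$. The inequality of Exner, Harrell and Loss~\cite{EHL} reads
\begin{equation}\label{EHL}
\Big(\iS{\tau^{-1}}\Big)^{-1}\ge1-\mathcal F[\tau]\,.
\end{equation}
The left-hand side is zero if $\tau$ vanishes somewhere. Its use for eliminating the phase goes back to~\cite{DELL,BDELL1,BDELL2}. The logarithmic Sobolev inequality on the circle~\cite{Weissler} reads
\begin{equation}\label{LSI}
\mathcal F[\tau]\ge2\iS{\tau\log\tau}\,.
\end{equation}

\subsection{Symmetry breaking}

\begin{proposition}\label{Prop:SB}
Let $1<p<\infty$. If $a>a_\bullet(p)$, then $\Hp(a)<\Hs(a)$. If $a>\sqrt{p-1}/p$, then $\Lambda_p(a)<a$. Moreover, $a_\bullet(p)<1/2$ if and only if $p>4/\sqrt5$ and $p\neq2$.
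\end{proposition}
\begin{proof}
Let $D=1+(p-2)\,\alpha^2/M^2>0$ and $\varphi=\exp\big(\frac\varepsilon p\,(\cos\theta+i\,\frac\alpha D\sin\theta)\big)$. Then $\rho=e^{\varepsilon\cos\theta}$ and
\[
g^2+B^2=M^2-2\,\varepsilon\,\frac{\alpha^2}D\cos\theta+\varepsilon^2\Big(\sin^2\theta+\frac{\alpha^2}{D^2}\cos^2\theta\Big)\,,
\]
so that
\[
\iS{\rho\,\Big((g^2+B^2)^{p/2}-M^p\Big)}=\frac p4\,M^{p-2}\Big(1-\frac{\alpha^2}D\Big)\,\varepsilon^2+O(\varepsilon^3)\,.
\]
The condition $\alpha^2>D$ means that $(\alpha^2-1)\,(\alpha^2+g^2)>(p-2)\,\alpha^2$, that is, $\alpha^2>D_p$. The first claim follows from~\eqref{separated}. The same computation with $g$ replaced by $0$ gives $D=p-1$ and the second claim. Finally, the polynomial in~\eqref{Dp} takes the value $(p-2)^2\,(5\,p^2/16-1)$ at $p^2/4$.
\end{proof}

\section{Magnetic rings: the optimal constant in \texorpdfstring{$\mathrm L^p(\S^1)$}{Lp(S1)}}\label{Sec:Rings}

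In this section we determine $\Lambda_p(a)$. The two lemmas are stated for a general Hamiltonian, because they are used again in the plane.

\subsection{Statement of the result}

\begin{theorem}\label{Thm:Ring}
Let $1<p<\infty$, $a\in[0,1/2]$ and $F(\xi)=\frac1q\,e^{(q-1)\,\xi}+\frac1p\,e^{-\xi}$. Then
\begin{equation}\label{formula}
\Lambda_p(a)=\min_{0\le J\le1}\left\{a\,J+\frac1{\pi\,p}\int_\R\sqrt{\big(F(\xi)^{-2}-J^2\big)_+}\;d\xi\right\}\,.
\end{equation}
Moreover, $\Lambda_p(a)=a$ if and only if $a\le\sqrt{p-1}/p$.
\end{theorem}

\subsection{An estimate based on the range of the modulus}

We call $h\in C([0,\infty))\cap C^2((0,\infty))$ a \emph{Hamiltonian} if $h(0)>0$, $h'>0$, $h''>0$ and $\int_0^\infty dn/h(n)<\infty$. We then define
\[
F(\xi)=e^{-\xi}\,h(e^\xi)\,,\qquad b=\min_\R F\,,\qquad I(J)=\frac1\pi\int_\R\sqrt{(F^{-2}-J^2)_+}\;d\xi\,.
\]
The function $F$ tends to $+\infty$ at $\pm\infty$. It has exactly one critical point, because $n\,h'-h$ is increasing.

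The next lemma bounds the length of a closed curve in a Jacobi metric, and $J$ plays the role of Clairaut's constant. Integrating between the extreme values of a function is a classical device: see~\cite{Nagy}.

\begin{lemma}\label{Lem:Length}
Let $h$ be a Hamiltonian and let $\varphi\not\equiv0$ be Lipschitz on $\S^1$. There are $E>0$, $J\in[0,1/b]$ and a function $n\ge0$ on $\{\rho>0\}$ such that
\[
\rho\,h(n)=E\quad\mbox{on }\{\rho>0\}\qquad\mbox{and}\qquad\iS{\rho\,n\,B}\ge E\,\big(\alpha\,J+I(J)\big)\,.
\]
If $\varphi$ has a zero, then $J=0$.
\end{lemma}
\begin{proof}
For $E\ge h(0)\max\rho$, define $n=h^{-1}(E/\rho)$ and $\xi=\log n$. Let $\xi_-\le\xi_+$ be the infimum and the supremum of $\xi$. We choose $E$ so that $F(\xi_-)=F(\xi_+)$, and denote this value by $1/J$. There are three cases.
\begin{itemize}
\item If $\rho$ is constant, we choose $E$ so that $\xi$ is the minimum point of $F$.
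\item If $\min\rho=0$, we take $E=h(0)\max\rho$. Then $\xi_\pm=\pm\infty$ and $J=0$.
\item Otherwise, $F(\xi_-)>F(\xi_+)$ for $E$ close to $h(0)\max\rho$, and the opposite inequality holds for large $E$. We use the intermediate value theorem.
\end{itemize}
In all cases $F\le1/J$ exactly between $\xi_-$ and $\xi_+$. Since $\rho\,n=E/F(\xi)$, the Cauchy-Schwarz inequality in $\R^2$ gives
\[
\rho\,n\,B\ge E\,\Big(J\,|\nu|+\sqrt{F(\xi)^{-2}-J^2}\;|(\log\rho)'|\Big)\,.
\]
The first term is estimated by~\eqref{winding}. For the second one, we use that $\log\rho=\log E-\xi-\log F(\xi)$ covers its range at least twice. Hence
\[
\iS{\sqrt{F(\xi)^{-2}-J^2}\;|(\log\rho)'|}\ge\frac1\pi\int_{\xi_-}^{\xi_+}\sqrt{F^{-2}-J^2}\,\Big(1+\frac{F'}F\Big)\,d\xi\,.
\]
The term containing $F'$ integrates to zero because $F(\xi_-)=F(\xi_+)$. What remains is $I(J)$.
\end{proof}

\subsection{A comparison lemma}

For $F(\xi)=b\cosh(\xi/\alpha_0)$, which corresponds to a round sphere, the function $I$ is affine:
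\begin{equation}\label{sphere}
\frac1\pi\int_\R\sqrt{\big(b^{-2}\cosh^{-2}(\xi/\alpha_0)-J^2\big)_+}\;d\xi=\alpha_0\,\Big(\frac1b-J\Big)\,.
\end{equation}
When $p\neq2$, the functions $F$ that we need are not even about their minimum, and a pointwise comparison with this model is not sharp. We compare the lengths of the sublevel sets instead.

\begin{lemma}\label{Lem:Width}
Let $h$ be a Hamiltonian and $w=F'/F$. Assume that there are positive numbers $\alpha_0$ and $\ell_\pm$ such that
\begin{equation}\label{Riccati}
w'\le P(w):=\alpha_0^{-2}\,(1-\ell_+\,w)\,(1+\ell_-\,w)\quad\mbox{on }\R\,,\qquad\ell_++\ell_-\ge2\,\alpha_0\,.
\end{equation}
Then $\alpha\,J+I(J)\ge\alpha/b$ for all $\alpha\in[0,\alpha_0]$ and $J\in[0,1/b]$.
\end{lemma}
\begin{proof}
Let $y=\log(F/b)$, and $\Gamma(w)=\int_0^wu\,du/P(u)$ for $-1/\ell_-<w<1/\ell_+$. As long as $w$ stays in this interval,
\[
\frac d{d\xi}\,\big(\Gamma(w)-y\big)=w\,\Big(\frac{w'}{P(w)}-1\Big)\,.
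\]
This is nonpositive to the right of the minimum point of $F$, and nonnegative to the left. Thus $\Gamma(w)\le y$. As $\Gamma$ blows up at both ends of the interval, $w$ never leaves it.

Fix a level $y>0$. Let $z_+$ and $z_-$ be the values of $1/|w|$ at the right and left points of this level. Then $z_\pm>\ell_\pm$, and the substitution $u=\pm1/(z_\pm+t)$ gives
\[
y\ge\alpha_0^2\int_0^\infty\frac{dt}{(z_\pm+t-\ell_\pm)\,(z_\pm+t)\,(z_\pm+t+\ell_\mp)}\,.
\]
We average these two inequalities and use the convexity of $(x_1,x_2,x_3)\mapsto1/(x_1\,x_2\,x_3)$ on $(0,\infty)^3$. With $z=(z_++z_-)/2$ and $\ell=(\ell_++\ell_-)/2$, we have $z>\ell\ge\alpha_0$ and
\[
y\ge\alpha_0^2\int_z^\infty\frac{dt}{t\,(t^2-\ell^2)}\ge\alpha_0^2\int_z^\infty\frac{dt}{t\,(t^2-\alpha_0^2)}=-\frac12\log\Big(1-\frac{\alpha_0^2}{z^2}\Big)\,.
\]
Hence $z(y)\ge\alpha_0\,(1-e^{-2y})^{-1/2}$. Since $|d\xi|=dy/|w|$, the interval $\{F\le b\,e^y\}$ has length
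\[
2\int_0^yz(t)\,dt\ge2\,\alpha_0\,\mathrm{arccosh}(e^y)\,.
\]
The right-hand side is the length of the same sublevel set for $b\cosh(\xi/\alpha_0)$. By the layer cake formula and~\eqref{sphere}, we obtain $I(J)\ge\alpha_0\,(1/b-J)\ge\alpha\,(1/b-J)$.
\end{proof}

To check~\eqref{Riccati} we shall use the following identities, in which $n=e^\xi$:
\begin{equation}\label{wprime}
1+w=\frac{n\,h'(n)}{h(n)}\,,\qquad w'=(1+w)\,\Big(\frac{n\,h''(n)}{h'(n)}-w\Big)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:Ring}}

The case $a=0$ is trivial, so let $a>0$. We take $h(n)=n^q/q+1/p$. Then $F$ is the function in the statement and $b=1$. Let $L>0$ be the minimum of the continuous function $\alpha\,J+I(J)$ on $[0,1]$. Formula~\eqref{formula} says that $p\,\Lambda_p(a)=L$.

\medskip\noindent\emph{The lower bound.} By density we may assume that $\varphi$ is Lipschitz. With $n$ and $E$ from Lemma~\ref{Lem:Length}, Young's inequality gives
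\[
\frac1p\iS{\rho\,\Big(\frac{B^p}{L^p}-1\Big)}\ge\iS{\rho\,\Big(\frac{n\,B}L-h(n)\Big)}\ge E-E=0\,.
\]

\noindent\emph{An optimal function.} Let $J$ be a minimum point. If $J=1$, then $L=\alpha$ and we take $\varphi=1$. Otherwise, let $S=\sqrt{F^{-2}-J^2}$ on the interval $(\xi_-,\xi_+)=\{F<1/J\}$. If $J>0$, the equation $I'(J)=-\alpha$ reads $\int_{\xi_-}^{\xi_+}J\,S^{-1}\,d\xi=\pi\,\alpha$. Whether or not $J=0$, we deduce that
\[
\int_{\xi_-}^{\xi_+}\frac{d\xi}{F^2\,S}=\int_{\xi_-}^{\xi_+}\Big(S+\frac{J^2}S\Big)\,d\xi=\pi\,L\,.
\]
Therefore $d\xi/d\theta=L\,F^2\,S$ defines an increasing bijection from $(0,\pi)$ onto $(\xi_-,\xi_+)$. We extend it to an even function and set, on $(-\pi,\pi)$,
\[
n=e^\xi\,,\quad\rho=\frac1{h(n)}\,,\quad\nu=-\,L\,J\,F\,h'(n)\,,\quad\varphi(\theta)=\rho^{1/p}\exp\Big(\frac ip\int_0^\theta(\alpha+\nu)\Big)\,.
\]
We have $h'(n)/F=1+F'/F$, and terms containing $F'$ again integrate to zero. If $J>0$, this gives $\int_0^\pi\nu\,d\theta=-\pi\,\alpha$, so that $\varphi$ is periodic. If $J=0$, then $\varphi(\pm\pi)=0$.

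Next, $|\rho'|/\rho=L\,F\,S\,h'(n)$, whence $B=L\,h'(n)=L\,n^{q-1}$. In particular $\rho\,B^p=L^p\,n^q/h(n)$ is bounded, and $\varphi$ is Lipschitz. Finally,
\[
\iS{\rho\,n^q}=\frac1{\pi\,L}\int_{\xi_-}^{\xi_+}\Big(1+\frac{F'}F\Big)\frac{d\xi}{F^2\,S}=1\,.
\]
Together with $\rho\,h(n)=1$, this implies $\iS\rho=1$. Thus $\iS{\rho\,B^p}=L^p\iS\rho$, and~\eqref{formula} is proved.

\medskip\noindent\emph{The threshold.} By~\eqref{wprime}, we have $w'=(1+w)\,(q-1-w)$. Hence~\eqref{Riccati} holds with $\alpha_0=\sqrt{p-1}$, $\ell_+=p-1$ and $\ell_-=1$, because $p\ge2\sqrt{p-1}$. Lemma~\ref{Lem:Width} shows that $L=\alpha$ if $\alpha\le\sqrt{p-1}$. The converse is part of Proposition~\ref{Prop:SB}.\qed

\section{Subquadratic magnetic Hardy inequalities in \texorpdfstring{$\R^2$}{R2}}\label{Sec:Sub}

For $p<2$, the radial and angular energies can be estimated separately, and this is sharp as long as the ring is in its symmetric phase. For larger fluxes we have to keep them together. Symmetry can then hold in the plane although it is broken on the ring.

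\begin{theorem}\label{Thm:Sub}
Let $1<p<2$ and $a\in[0,1/2]$.
\begin{enumerate}
\item[(i)] We have $\Hp(a)^2\ge(1-2/p)^2+\Lambda_p(a)^2$. In particular, $\Hp(a)=\Hs(a)$ if $a\le\sqrt{p-1}/p$.
\item[(ii)] If $8/7\le p\le8/5$, then $\Hp(a)=\Hs(a)$ for all $a\in[0,1/2]$.
\end{enumerate}
\end{theorem}

\subsection{Small fluxes}

We normalize $\psi$ by $\iC\rho=1$. For $u\ge0$, let $[u]=\big(\iC{\rho\,u^{p/2}}\big)^{2/p}$. Since $p/2<1$, the reverse Minkowski inequality gives $[u+v]\ge[u]+[v]$. Moreover $\iC{\rho\,X}=g$, so $[X^2]\ge g^2$ by Jensen's inequality. Inequality~\eqref{Ring} on each circle gives $[B^2]\ge p^2\,\Lambda_p(a)^2$. Part (i) now follows from~\eqref{cylinder} and Theorem~\ref{Thm:Ring}.

\subsection{A Hamiltonian for the full kinetic energy}

Let $M_0=\sqrt{g^2+p^2/4}$ be the value of $M$ for $a=1/2$, and let
\begin{equation}\label{hsub}
c=\frac g{M_0}\,,\qquad b=\frac p{2\,M_0}\,,\qquad h(n)=\frac1q\,(c^2+n^2)^{q/2}+\frac1p-c^2\,.
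\end{equation}
Since $b^2+c^2=1$, we have $h(n)\ge\sqrt{c^2+n^2}-c^2\ge b\,n$, with equality at $n=b$. Thus $h$ is a Hamiltonian, and $b$ is indeed the minimum of $F$.

\begin{lemma}\label{Lem:Sub}
If $8/7\le p\le8/5$, then~\eqref{hsub} satisfies~\eqref{Riccati} with $\alpha_0=p/2$, $\ell_+=p-1$ and $\ell_-=1$.
\end{lemma}
\begin{proof}
Set $Z=c^2+n^2$, $h_1=1/p-c^2$ and $\eta=2/p-1=1-2/q\in[1/4,3/4]$. Then
\[
\frac{n\,h''}{h'}=q-1-\frac{q\,\eta\,c^2}Z\,,\qquad q-1-w=\frac{c^2\,Z^{q/2-1}+q\,h_1}h\,,
\]
and $P(w)=(1-\eta^2)\,(1+w)\,(q-1-w)$. By~\eqref{wprime}, we must show that $\eta\,(q-1-w)\le q\,c^2/Z$. After multiplication by $h\,Z/c^2$, this becomes
\begin{equation}\label{KZ}
K\,Z\le(1-\eta)\,Z^{\frac1{1-\eta}}+\frac{c^2}\eta\,K\,,\qquad\mbox{where}\quad K=\frac{q\,\eta\,h_1}{c^2}\,.
\end{equation}
From $c^2=4\,\eta^2/(1+4\,\eta^2)$ we get
\[
(1-\eta)\,K=\frac1{4\,\eta}+\Big(\eta-\frac12\Big)^2>0\,.
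\]
By Young's inequality,~\eqref{KZ} holds for all $Z\ge0$ if $\eta\,K^{1/\eta}\le c^2K/\eta$, that is, if
\begin{equation}\label{eta}
(1-\eta)\log K\le\eta\,\log\frac4{1+4\,\eta^2}\,.
\end{equation}
The right-hand side is concave, since its second derivative is $-8\,\eta\,(3+4\,\eta^2)/(1+4\,\eta^2)^2$. It exceeds $0.29$ at $\eta=1/4$ and $0.15$ at $\eta=3/4$. The tangent to the logarithm at $3/2$ gives $\log K\le\frac23\,K-0.59$. So the left-hand side of~\eqref{eta} is at most
\[
\frac1{6\,\eta}+\frac23\,\Big(\eta-\frac12\Big)^2-0.59\,(1-\eta)\,.
\]
This function is convex. It is smaller than $0.27$ at $\eta=1/4$ and smaller than $0.12$ at $\eta=3/4$. Hence~\eqref{eta} holds on $[1/4,3/4]$.
\end{proof}

\subsection{Symmetry for all fluxes}

We prove part (ii) of Theorem~\ref{Thm:Sub}. By part (i) we may assume that $t=2\,a\in(0,1]$. Notice that $t\,M_0=\alpha/b$. Fix $s$ with $\rho(s,\cdot)\not\equiv0$, and take $n$ and $E$ from Lemma~\ref{Lem:Length} for the Hamiltonian~\eqref{hsub}. As $\alpha\le p/2$, Lemmas~\ref{Lem:Width} and~\ref{Lem:Sub} give
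\[
\iS{\frac{\rho\,n\,B}{t\,M_0}}\ge E\ge\iS{\rho\,h(n)}\,.
\]
Young's inequality for the vectors $(X,B/t)/M_0$ and $(c,n)$ reads
\[
\frac\rho p\,\bigg(\frac{(X^2+B^2/t^2)^{p/2}}{M_0^p}-1\bigg)\ge\frac c{M_0}\,\partial_s\rho+\frac{\rho\,n\,B}{t\,M_0}-\rho\,h(n)\,.
\]
We integrate first in $\theta$ and then in $s$. The term $\partial_s\rho$ disappears, and we get $[X^2+B^2/t^2]\ge M_0^2$. Consequently
\[
[X^2+B^2]\ge(1-t^2)\,[X^2]+t^2\,[X^2+B^2/t^2]\ge(1-t^2)\,g^2+t^2\,M_0^2=M^2\,.
\]
By~\eqref{cylinder}, this is the claim.\qed

\section{Superquadratic magnetic Hardy inequalities in \texorpdfstring{$\R^2$}{R2}}\label{Sec:Super}

In Section~\ref{Sec:Sub}, the radial energy produced the derivative of $\iS\rho$. To reach the threshold of linear instability, we replace this quantity by a mean of $\rho$ of order less than one. This reduces the problem to a scalar inequality on the circle, which we prove first.

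\subsection{An interpolation inequality with prescribed mass}

\begin{lemma}\label{Lem:Cubic}
If $\tau\ge0$, $\sqrt\tau\in\mathrm H^1(\S^1)$ and $\iS\tau=1$, then
\[
\mathcal F[\tau]\ge\iS{Q(\tau)}\,,\qquad\mbox{where}\quad Q(\tau)=(\tau-1)^2+\frac1{18}\,(\tau-1)^3\,.
\]
\end{lemma}
\begin{proof}
Let $[t-d,t+d]$ be the range of $\tau$, and $\delta=t-1$. We may assume that $d>0$, so that $|\delta|<d\le t$. Let $\mathsf l$ be the affine function which agrees with $Q$ at $t\pm d$. With $v=\tau-t$,
\[
U(\tau):=\mathsf l(\tau)-Q(\tau)=(d^2-v^2)\,\Big(1+\frac\delta6+\frac v{18}\Big)\ge0\,.
\]
We have $\iS{\mathsf l(\tau)}=\mathsf l(1)=U(1)$, and $\tau$ covers its range at least twice. By the arithmetic-geometric mean inequality,
\[
\mathcal F[\tau]-\iS{Q(\tau)}=\mathcal F[\tau]+\iS{U(\tau)}-U(1)\ge\frac2\pi\int_{t-d}^{t+d}\sqrt{\frac{U(x)}x}\;dx-U(1)\,.
\]
It remains to show that the right-hand side is nonnegative. Set
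\[
\lambda=\frac dt\in(0,1]\,,\qquad z=\frac\delta t\in(-1,1)\,,\qquad Y=1-\frac56\,z\,,\qquad\kappa=1-\frac1{18\,Y}\in(0,1)\,.
\]
Denote by $\langle\cdot\rangle$ the average with respect to $\frac2\pi\sqrt{1-\zeta^2}\,d\zeta$ on $(-1,1)$. The concavity of the square root gives
\[
\frac2\pi\int_{t-d}^{t+d}\sqrt{\frac{U(x)}x}\;dx=d^2\,\sqrt Y\,\bigg\langle\sqrt{1-\kappa+\frac\kappa{1+\lambda\,\zeta}}\;\bigg\rangle\ge d^2\,\sqrt Y\,(1+\kappa\,\Omega)\,,
\]
where, by the binomial series,
\[
\Omega:=\big\langle(1+\lambda\,\zeta)^{-1/2}\big\rangle-1\ge\frac3{32}\,\lambda^2+\frac{35}{1024}\,\lambda^4+\frac{1155}{65536}\,\lambda^6\,.
\]
On the other hand, $U(1)=d^2\,(1-z^2/\lambda^2)\,(1-\frac89\,z)/(1-z)$. It is therefore enough to prove that
\begin{equation}\label{goal}
k(z)\,(1+\kappa\,\Omega)+\frac{z^2}{\lambda^2}\ge1\,,\qquad\mbox{where}\quad k(z)=\frac{(1-z)\,\sqrt Y}{1-\frac89\,z}\,.
\end{equation}

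\noindent\emph{Case $z\le0$.} Here $k(z)\ge1$.

\smallskip\noindent\emph{Case $z\ge0.7$.} It suffices that $k(z)\ge1-z^2$, that is, $\sqrt Y\ge(1+z)\,(1-\frac89\,z)$. At $z=0.7$ the two sides are $0.645\ldots$ and $0.642\ldots$ On $[0.7,1]$, the derivative of the left-hand side is at least $-5\sqrt6/12$, and that of the right-hand side is at most $-17/15$, which is smaller.

\smallskip\noindent\emph{Case $0<z<0.7$.} We have $\sqrt{1-x}\ge1-x/2-x^2/5$ on $[0,7/12]$, because this holds at $7/12$ and $(1-x/2-\sqrt{1-x})/x^2$ is increasing. Moreover,
\[
(1-z)\Big(1-\frac{5\,z}{12}-\frac{5\,z^2}{36}\Big)-\Big(1-\frac{8\,z}9\Big)\Big(1-0.53\,z-\frac{z^2}4\Big)=\frac z{900}\,\big(2+51\,z-75\,z^2\big)\ge0\,.
\]
Hence $k(z)\ge1-0.53\,z-z^2/4$. Since $\kappa\ge13/15$, we also have
\[
\kappa\,\Omega\ge\omega:=0.081\,\lambda^2+0.029\,\lambda^4+0.015\,\lambda^6\,,\qquad0<\omega\le\tfrac18\,.
\]
So~\eqref{goal} holds if the polynomial $\omega-0.53\,(1+\omega)\,z+\big(\lambda^{-2}-\frac14\,(1+\omega)\big)\,z^2$ has a nonpositive discriminant, that is, if
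\[
0.2809\,(1+\omega)^2+\omega\,(1+\omega)\le4\,\omega/\lambda^2\,.
\]
The left-hand side is at most $0.281+\frac74\,\omega$. Finally,
\[
\frac{4\,\omega}{\lambda^2}-\frac74\,\omega=0.324-0.02575\,\lambda^2+0.00925\,\lambda^4-0.02625\,\lambda^6
\]
is decreasing on $(0,1]$ and equals $0.28125$ at $\lambda=1$. This proves~\eqref{goal}.
\end{proof}

For $\tau>0$, let $G(\tau;m,D)$ be twice the second divided difference of $\mu\mapsto\tau^\mu$ at the points $m$, $1$ and $D$. By the Hermite-Genocchi formula,
\[
G(\tau;m,D)=2\,(\log\tau)^2\iint_{t_1,\,t_2\ge0,\;t_1+t_2\le1}\tau^{\,1+(m-1)\,t_1+(D-1)\,t_2}\,dt_1\,dt_2\,.
\]
In particular, $G$ is a symmetric convex function of $(m,D)$. For $m\ge0$ and $D\ge1$, it extends continuously to $\tau=0$.

\begin{corollary}\label{Cor:G}
Let $m\ge0$, $D\ge1$ and $m+D\le13/6$. For $\tau$ as in Lemma~\ref{Lem:Cubic},
\[
\mathcal F[\tau]\ge\iS{G(\tau;m,D)}\,.
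\]
\end{corollary}
\begin{proof}
By symmetry and convexity, $G(\tau;m,D)\le G(\tau;0,\mu)$ with $\mu=m+D$. By convexity again, it is enough to consider $\mu=1$ and $\mu=13/6$. In the first case $G=2\,(\tau\log\tau-\tau+1)$, and we use~\eqref{LSI}. In the second case, $G=2\,\big(\tau^\mu-1-\mu\,(\tau-1)\big)/\big(\mu\,(\mu-1)\big)$ has a negative fourth derivative in $\tau$, and $Q$ is its Taylor polynomial of degree three at $\tau=1$. Thus $G\le Q$, and Lemma~\ref{Lem:Cubic} applies.
\end{proof}

\subsection{The optimal range of symmetry}

\begin{theorem}\label{Thm:Super}
Let $p>2$ and $a\in[0,1/2]$.
\begin{enumerate}
\item[(i)] If $p\ge p_\star$, then $\Hp(a)=\Hs(a)$ if and only if $a\le a_\bullet(p)$.
\item[(ii)] If $p<p_\star$ and $(p+2)\,a^2\le1-(p-2)^3/p^2$, then $\Hp(a)=\Hs(a)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D\in(1,p/2]$ and $m=(p-2\,D)/g\in[0,1)$. We claim that symmetry holds if
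\begin{equation}\label{conditions}
m+D\le\frac{13}6\qquad\mbox{and}\qquad\frac{D^2-\alpha^2}{g^2+\alpha^2}\ge\frac{(D-1)^2}g\,.
\end{equation}
Given $\psi$, define
\[
R(s)=\Big(\iS{\rho^{1/D}}\Big)^D\,.
\]
As $p/D\ge2$, the function $R$ is of class $C^1$, and it has compact support. Fix $s$ with $R(s)>0$ and let $\tau=(\rho/R)^{1/D}$. Then $\sqrt\tau$ is Lipschitz and $\iS\tau=1$.

We apply Young's inequality $Z^{p/2}\ge\frac p2\,v\,Z-\frac g2\,v^{p/g}$ with $Z=(X^2+B^2)/M^2$ and $v=\tau^{1-D}$, and multiply by $\tau^D=\rho/R$. This gives
\begin{equation}\label{Young}
\frac\rho R\,\frac{(X^2+B^2)^{p/2}}{M^p}\ge\frac p{2\,M^2}\,\tau\,(X^2+B^2)-\frac g2\,\tau^m\,,
\end{equation}
which also holds trivially where $\rho=0$. For the radial term, $X^2\ge g^2+2\,g\,\partial_s\rho/\rho$ implies
\[
\iS{\tau\,X^2}\ge g^2+2\,g\,\frac{R'}R\,.
\]
For the angular term we use the Cauchy-Schwarz inequality,~\eqref{winding} and~\eqref{EHL}:
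\[
\iS{\tau\,B^2}\ge D^2\,\mathcal F[\tau]+\alpha^2\Big(\iS{\tau^{-1}}\Big)^{-1}\ge\alpha^2+(D^2-\alpha^2)\,\mathcal F[\tau]\,.
\]
Since $1-m=2\,(D-1)/g$ and $D-m=p\,(D-1)/g$, the definition of $G$ gives
\[
\frac g2\,\tau^m-\frac p2\,\tau+\tau^D=\frac{p\,(D-1)^2}{2\,g}\,G(\tau;m,D)\,.
\]
Integrating~\eqref{Young} over the circle, we find that
\begin{multline*}
\iS{\rho\,\bigg(\frac{(X^2+B^2)^{p/2}}{M^p}-1\bigg)}\\
\ge\frac{p\,g}{M^2}\,R'+\frac p2\,R\,\bigg(\frac{D^2-\alpha^2}{M^2}\,\mathcal F[\tau]-\frac{(D-1)^2}g\iS{G(\tau;m,D)}\bigg)\,.
\end{multline*}
Under~\eqref{conditions}, the last term is nonnegative by Corollary~\ref{Cor:G}. Where $R=0$, both $\rho$ and $R'$ vanish. An integration in $s$ and~\eqref{cylinder} prove the claim.

\smallskip It remains to choose $D$. In case (ii) we take $D=p/2$. Then $m=0$ and $D<13/6$. The second condition in~\eqref{conditions} becomes $(p+2)\,\alpha^2\le p^2-g^3$, which is the assumption.

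In case (i) we take $D=D_p$. Equation~\eqref{Dp} can be written as
\begin{equation}\label{Dp2}
(D-1)\,(g^2+D)-g\,D=0\,.
\end{equation}
The left-hand side is negative at $D=1$. At $D=p/2$ it equals $\frac g2\,(g^2-p/2)$, which is nonnegative for $p\ge p_\star$. Hence $1<D_p\le p/2$. By~\eqref{Dp2}, the second condition in~\eqref{conditions} is an equality for $\alpha^2=D_p$. It therefore holds for all $a\le a_\bullet(p)$.

To check the first condition, let $\beta=(D_p-1)/g$. By~\eqref{Dp2},
\[
g^2\,\beta=(1+g\,\beta)\,(1-\beta)\le1+(g-1)\,\beta\,,
\]
so that $0<\beta\le1/(g^2-g+1)$. Since $g^2-g+1-6\,(g-2)=g^2-7\,g+13>0$, we conclude that
\[
m+D_p=2+(g-2)\,\beta\le\frac{13}6\,.
\]
This proves symmetry for $a\le a_\bullet(p)$. Proposition~\ref{Prop:SB} gives the converse.
\end{proof}

\subsection{Half-integer flux}

For $p>2$ and $a=1/2$, symmetry is broken by Proposition~\ref{Prop:SB}. The optimal constant turns out to be the non-magnetic Hardy constant of the plane slit along a half-line.

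\begin{theorem}\label{Thm:Half}
Let $p>2$ and $\gamma=1-2/p$. Then $\Hp(1/2)$ is the unique number $H>\gamma$ such that
\begin{equation}\label{quadrature}
\int_0^\infty\frac{(\gamma^2+t^2)^{p/2-2}\,\big(\gamma^2+(p-1)\,t^2\big)}{H^p+(\gamma^2+t^2)^{p/2-1}\,\big((p-1)\,t^2-\gamma^2\big)}\;dt=\pi\,.
\end{equation}
\end{theorem}
\begin{proof}
For $H>\gamma$, consider the Hamiltonian
\[
h(n)=\max_{B\ge0}\,\big(n\,B-f(B)\big)\,,\qquad f(B)=\frac1p\,\Big((g^2+B^2)^{p/2}-(p\,H)^p\Big)\,.
\]
The substitution $n=f'(p\,t)$ shows that the integral in~\eqref{quadrature} equals $\int_0^\infty dn/h(n)=\pi\,I(0)$. It decreases from $+\infty$ to $0$ as $H$ goes from $\gamma$ to $+\infty$. So there is a unique $H$ for which $I(0)=1$, and we fix this value.

\medskip\noindent\emph{The upper bound.} The solution of $n'=h(n)$ with $n(0)=0$ blows up at $\theta=\pi$. On $(-\pi,\pi)$, let $\rho=1/h\big(n(|\theta|)\big)$ and $\varphi=\rho^{1/p}\,e^{i\theta/2}$. Then $\varphi(\pm\pi)=0$ and $B=h'(n)$. The function $\rho\,B^p$ is bounded, so $\varphi$ is Lipschitz. An integration by parts gives
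\[
\iS{\rho\,f(B)}=\iS{\frac{n\,h'(n)-h(n)}{h(n)}}=\frac1\pi\int_0^\infty\frac{n\,h'(n)}{h(n)^2}\,dn-1=I(0)-1=0\,.
\]
By~\eqref{separated}, $\Hp(1/2)\le H$.

\medskip\noindent\emph{The lower bound.} We first average over real parts, in the manner of Marcinkiewicz and Zygmund~\cite{MZ}. The function $\mathrm{Re}\,(e^{i\vartheta-i\theta/2}\,\psi)$ changes sign after one turn around the origin. Its absolute value $v_\vartheta$ is therefore a Lipschitz function on $\R^2$ with a zero on every circle centered at the origin. Almost everywhere,
\[
|\nabla v_\vartheta|^2=|\nA\psi|^2\,\big(t\cos^2(\vartheta-\vartheta_0)+(1-t)\sin^2(\vartheta-\vartheta_0)\big)\,,
\]
where $t\in[0,1]$ and $\vartheta_0$ depend only on $x$. Let $c_p=\int_0^{2\pi}|\cos\vartheta|^p\,d\vartheta$. As $p>2$, convexity gives
\[
\int_0^{2\pi}|\nabla v_\vartheta|^p\,d\vartheta\le c_p\,|\nA\psi|^p\,,\qquad\mbox{while}\quad\int_0^{2\pi}v_\vartheta^p\,d\vartheta=c_p\,|\psi|^p\,.
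\]
It is thus enough to prove that $\int_{\R^2}|\nabla v|^p\,dx\ge H^p\int_{\R^2}|x|^{-p}\,v^p\,dx$ for $v=v_\vartheta$.

Circular symmetrization preserves Lipschitz continuity and the distribution of $v$ on each circle, and does not increase $\int_{\R^2}|\nabla v|^p\,dx$ (see~\cite{Baernstein}). So we may assume that $v=0$ for $\theta=\pi$. Let $\varrho=r^{2-p}\,v^p$ and $\rho(\theta)=\int_\R\varrho\,ds$. The function $\varphi=\rho^{1/p}\,e^{i\theta/2}$ is Lipschitz on $\S^1$, vanishes at $\pi$, and satisfies $B=|\rho'|/\rho$. By H\"older's inequality in $s$ and $\int_\R\partial_s\varrho\,ds=0$,
\[
\frac{p^p}{2\pi}\int_{\R^2}|\nabla v|^p\,dx=\iC{\varrho^{1-p}\,\big|(g\,\varrho+\partial_s\varrho,\,\partial_\theta\varrho)\big|^p}\ge\iS{\rho\,(g^2+B^2)^{p/2}}\,.
\]
Finally, Lemma~\ref{Lem:Length} applies with $J=0$ and gives
\[
\iS{\rho\,f(B)}\ge\iS{\rho\,\big(n\,B-h(n)\big)}\ge E\,\big(I(0)-1\big)=0\,.
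\]
Since $2\pi\iS\rho=\int_{\R^2}|x|^{-p}\,v^p\,dx$, the proof is complete.
\end{proof}

For $p=4$ the integral in~\eqref{quadrature} is elementary. With $y=\sqrt{(H^4-1/16)/3}$, the equation becomes $8\,y^2=y+1/12$. Hence $\mathsf H_4(1/2)^4=(15+\sqrt{33})/128\approx0.162$, whereas radial functions give $1/4$.

\section{Magnetic Hardy inequalities in \texorpdfstring{$\R^3$}{R3}}\label{Sec:3D}

We finally consider a solenoid along the $x_3$-axis. Here $r=\sqrt{x_1^2+x_2^2}$ and $\mathbf A=a\,r^{-2}\,(x_2,-x_1,0)$.

\begin{corollary}\label{Cor:3D}
For $1<p<\infty$ and $a\in[0,1/2]$, the optimal constant in
\[
\int_{\R^3}|\nA\psi|^p\,dx\ge C\int_{\R^3}\frac{|\psi|^p}{r^p}\,dx\quad\forall\,\psi\in C_c^\infty(\R^3\setminus\{r=0\};\C)
\]
is $C=\Hp(a)^p$. In particular, $C=\big((1-2/p)^2+a^2\big)^{p/2}$ for all $a$ if $8/7\le p\le8/5$. For $p\ge p_\star$, this equality holds if and only if $a\le a_\bullet(p)$.
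\end{corollary}
\begin{proof}
For the lower bound, drop $\partial_{x_3}\psi$ and apply~\eqref{Hardy} in each horizontal plane. For the upper bound, test with $\psi(x_1,x_2)\,\chi(\varepsilon\,x_3)$ and let $\varepsilon\to0$. The explicit values come from Theorems~\ref{Thm:Sub} and~\ref{Thm:Super}.
\end{proof}

\end{document}
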